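\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}
\def\hd{\mathcal{D}}
\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hl{\mathcal{L}}
\def\ho{\mathcal{O}}
\def\hp{\mathcal{P}}
\def\hq{\mathcal{Q}}
\def\hht{\mathcal{T}}
\def\hz{\mathcal{Z}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{\bf\Large A degree version of the Complete Intersection Theorem}
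\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(n,k,t)$ be the maximum size of a $t$-intersecting family $\hf\subset\binom{[n]}{k}$, as determined by Ahlswede and Khachatrian. We prove that for $n\geq(1+\eps)(2k-t)$ and $n\geq n_0(\eps)$ the minimum degree of such a family is at most $M(n-1,k-1,t)$, and we find all cases of equality. The constant $n_0$ depends on neither $k$ nor $t$. For $k-t\geq C(\eps)\log k$ we also determine exactly how many degrees can exceed this bound. Finally, we prove the conjecture of Frankl and Wang that the $(k+2)$th largest degree is at most $\binom{n-t-1}{k-t-1}$ for $n\geq ckt$. For $t\geq 2$ and $k-t\geq C\log k$ the precise threshold in their conjecture turns out to be $n=(t+1)(k-t)+2$.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and let $\binom{[n]}{k}$ stand for the set of its $k$-subsets. Two families $\hf,\hg$ are {\it cross $t$-intersecting} if $|F\cap G|\geq t$ whenever $F\in\hf$ and $G\in\hg$. If this holds with $\hg=\hf$, then $\hf$ is {\it $t$-intersecting}. Any two $k$-subsets of $[n]$ share at least $2k-n$ elements, so we always suppose that $n>2k-t$. The {\it link} of a vertex $x$ is $\hf(x)=\{F\setminus\{x\}\colon x\in F\in\hf\}$, and its size is the {\it degree} of $x$. We list the degrees as $d_1(\hf)\geq\ldots\geq d_n(\hf)$.

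\begin{defn}
For $0\leq r\leq k-t$ and a set $J\subset[n]$ of size $t+2r$, the {\it Frankl family} on $J$ is
\[
\ha_J=\left\{F\in\binom{[n]}{k}\colon |F\cap J|\geq t+r\right\}.
\]
Put $\ha_r=\ha_{[t+2r]}$ and $M(n,k,t)=\max_r|\ha_r|$.
\end{defn}

Erd\H{o}s, Ko and Rado \cite{ekr} showed that $\ha_0$ is the largest $t$-intersecting family when $n$ is large. Frankl \cite{F78} and Wilson \cite{W84} showed that it is a largest one for all $n\geq(t+1)(k-t+1)$. The answer for all $n$ is as follows.

\vspace{6pt}
{\noindent\bf Complete Intersection Theorem (Ahlswede--Khachatrian \cite{AK}).} Every $t$-intersecting family $\hf\subset\binom{[n]}{k}$ satisfies $|\hf|\leq M(n,k,t)$.
\vspace{6pt}

The corresponding question for the minimum degree was answered for $t=1$ by Huang and Zhao. See \cite{FT,Kup} for other proofs in slightly smaller ranges.

\begin{thm}[\cite{HZ}]\label{thm-hz}
If $n>2k$ and $\hf\subset\binom{[n]}{k}$ is $1$-intersecting, then $d_n(\hf)\leq\binom{n-2}{k-2}$.
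\end{thm}

Frankl and Wang \cite{FW} asked how many degrees can lie above this value. They replaced $d_n$ by $d_{2k+1}$ for $n\geq 6k-9$, and Huang and Rao \cite{HR} did so for all $n>2k$. For general $t$ the following is the best result that we know of.

\begin{thm}[\cite{FW}]\label{thm-fw}
If $k>t$, $n\geq\binom{t+2}{2}k^2$ and $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, then $d_{k+2}(\hf)\leq\binom{n-t-1}{k-t-1}$.
\end{thm}

Frankl and Wang conjectured that $n\geq ckt$ suffices here, with an absolute constant $c$. The case $t=1$ was confirmed in \cite{HR}.

In all these results the extremal family is $\ha_0$. Our aim is to treat the other Frankl families as well. For $r<k-t$ and $x\notin J$ the link $\ha_J(x)$ is a Frankl family with parameters $(n-1,k-1,t)$. This suggests the bound in our main result.

\begin{thm}\label{thm-main-1}
For every $\eps>0$ there is $n_0$ with the following property. Let $k>t\geq1$, $n\geq n_0$ and $n\geq(1+\eps)(2k-t)$. If $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, then
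\begin{align}\label{ineq-main}
d_n(\hf)\leq M(n-1,k-1,t).
\end{align}
Equality holds if and only if $\ha_J\setminus\binom{J}{k}\subset\hf\subset\ha_J$ for a Frankl family $\ha_J$ in which the vertices outside $J$ have degree $M(n-1,k-1,t)$.
\end{thm}

Since $n_0$ depends on $\eps$ alone, both $t$ and the index $r$ of the extremal family may be proportional to $n$. For the parameters $(n-1,k-1,t)$, the largest $r$ that maximizes $|\ha_r|$ is
\[
r^*=\left\lfloor\frac{(t-1)(k-t)}{n-2k+2t-1}\right\rfloor;
\]
see \eqref{eq-rho} below. This number controls how many degrees can exceed the bound.

\begin{thm}\label{thm-main-2}
For every $\eps>0$ there is $C$ with the following property. Let $k>t\geq 1$, $n\geq(1+\eps)(2k-t)$ and $k-t\geq C\log k$. If $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, then
\[
d_{k+r^*+2}(\hf)\leq M(n-1,k-1,t).
\]
\end{thm}

Our third result settles the conjecture of Frankl and Wang for all $k$ and $t$.

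\begin{thm}\label{thm-main-3}
There is an absolute constant $c$ such that, for $k>t\geq1$ and $n\geq ckt$, every $t$-intersecting family $\hf\subset\binom{[n]}{k}$ satisfies $d_{k+2}(\hf)\leq\binom{n-t-1}{k-t-1}$.
\end{thm}

We also obtain the degree analogues of the threshold of Frankl and Wilson.

\begin{cor}\label{cor-threshold}
There is an absolute constant $C$ such that the following hold for $t\geq2$, $k\geq t+2$ and $n\geq C$.
\begin{itemize}
\item[(i)] Every $t$-intersecting $\hf\subset\binom{[n]}{k}$ has $d_n(\hf)\leq\binom{n-t-1}{k-t-1}$ if and only if $n\geq(t+1)(k-t)+1$.
\item[(ii)] Let $k-t\geq C\log k$. Then every $t$-intersecting $\hf\subset\binom{[n]}{k}$ has $d_{k+2}(\hf)\leq\binom{n-t-1}{k-t-1}$ if and only if $n\geq(t+1)(k-t)+2$.
\end{itemize}
\end{cor}

A construction of Hilton--Milner type (compare \cite{EKL,FW}) shows that the index $k+r^*+2$ is best possible.

\begin{example}\label{ex-1}
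Let $|J|=t+2r^*$ and choose a $k$-set $F_0$ with $|F_0\cap J|=t+r^*-1$. The family
\[
\hh=\{F_0\}\cup\{G\in\ha_J\colon |G\cap F_0|\geq t\}
\]
is $t$-intersecting. It contains every member of $\ha_J$ that meets $S=F_0\setminus J$, so each $x\in S$ has degree $M(n-1,k-1,t)+1$. Now fix $x\in S$ and $y\in J$. In each member of $\ha_J$ that contains $x$, replace $x$ by $y$ unless $y$ is already present. This gives $M(n-1,k-1,t)$ members of $\hh$ through $y$, and the sets $G\ni y$ with $G\setminus J=S\setminus\{x\}$ are further such members. Hence $d_{k+r^*+1}(\hh)>M(n-1,k-1,t)$.
\end{example}

The logarithm in Theorem \ref{thm-main-2} is necessary too.

\begin{example}
Let $k$ be large, $n=4k$ and $2\leq k-t\leq\frac12\log k$. Then $k+r^*+2\leq 2k-t$. The family $\binom{[2k-t]}{k}$ has $2k-t$ vertices of degree at least
\[
\frac12\binom{k}{k-t}\geq\frac{1}{2\cdot 5^{k-t}}\binom{n}{k-t}>\binom{n-1}{k-t-1}\geq M(n-1,k-1,t),
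\]
where the last inequality is part of Lemma \ref{lem-cross}.
\end{example}

There are two obstacles to proving \eqref{ineq-main}. Shifting may lower the minimum degree. Moreover, once $t$ is comparable with $k$, double counting no longer shows that a family with large degrees has nearly maximum size. In Section 5 we overcome both by an entropy argument, which shows that either $\hf$ or most of one of its links is a nearly extremal $t$-intersecting family. Section 4 places such a family near a Frankl family. Section 3 bounds the number of sets outside that Frankl family by a small multiple of the number missing from a single link. The exact results are then deduced in Section 6.

\section{Preliminaries}

We fix $0<\eps<1$ and take $n$ sufficiently large. All constants, including those hidden in $O(\cdot)$, depend on $\eps$ only unless we say otherwise. Logarithms are natural. Put
\[
\ell=k-t,\qquad u=n-2k+t,\qquad M=M(n,k,t),\qquad D=M(n-1,k-1,t),
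\]
where $D$ is used only for $\ell\geq1$. Thus $n=2\ell+t+u$. In Sections 2--4 we assume that $\ell\geq0$, $t,u\geq1$ and $t+u\geq\eps n$. Then
\[
\lambda:=\frac{n-\ell-1}{\ell+1}=1+\frac{t+u-2}{\ell+1}\geq1+\eps.
\]
Passing to the parameters $(n-1,k-1,t)$ of a link turns $(\ell,u)$ into $(\ell-1,u+1)$, so the assumptions remain valid.

For a Frankl family $\ha_J$ with $|J|=t+2r$ we write $s=\ell-r$ and $L=[n]\setminus J$, so that $|L|=u+2s$. Taking complements turns $t$-intersecting families of $k$-sets into $u$-intersecting families of $(n-k)$-sets. It preserves $\ell$, $\lambda$ and $M$, and it exchanges $(t,r,J)$ with $(u,s,L)$. We call this {\it duality}.

Define the {\it layers}
\[
\hl_j(J)=\left\{F\in\binom{[n]}{k}\colon|F\cap J|=t+r-j\right\},\qquad |\hl_j(J)|=\binom{t+2r}{r+j}\binom{u+2s}{s+j}.
\]
The family $\ha_J$ is the union of the layers with $j\leq0$. Since $\min\{\frac{r}{t+r},\frac{s}{u+s}\}\leq\frac{\ell}{n-\ell}\leq1-\eps$, we have
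\begin{align}\label{ineq-layer}
|\hl_{j-1}(J)|\leq(1-\eps)|\hl_j(J)|\ \mbox{ for }j\leq0,\qquad\mbox{and hence}\qquad |\hl_0(J)|\geq\eps|\ha_J|.
\end{align}
For $r\geq1$ direct counting gives
\begin{align}\label{eq-rho}
|\ha_r\setminus\ha_{r-1}|=\binom{t+2r-2}{r}\binom{u+2s}{s}\geq\frac{\eps}{4}|\ha_r|,\qquad
\frac{|\ha_{r-1}\setminus\ha_r|}{|\ha_r\setminus\ha_{r-1}|}=\frac{r}{t+r-1}\cdot\frac{u+s}{s+1}.
\end{align}
In particular, $|\ha_r|-|\ha_{r-1}|$ has the sign of $(t-1)-(\lambda-1)r$. Applied to the parameters of a link, this yields the formula for $r^*$.

\begin{lem}\label{lem-balanced}
Let $0\leq\gamma\leq1$ and $|\ha_r|\geq(1-\eps\gamma/8)M$. Then
\[
\lambda r\leq(1+\gamma)(t+r-1)\qquad\mbox{and}\qquad t+r\leq(1+\gamma)\lambda(r+1),
\]
and the same inequalities hold with $(u,s)$ in place of $(t,r)$.
\end{lem}

\begin{proof}
For $r\geq1$, \eqref{eq-rho} and $|\ha_{r-1}|\leq M$ give $\frac{u+s}{s+1}\leq(1+\gamma)\frac{t+r-1}{r}$. The number $\lambda$ is the mediant of these two fractions, so it lies between them. Hence $\lambda r\leq(1+\gamma)(t+r-1)$ and $u+s\leq(1+\gamma)\lambda(s+1)$. Both are clear for $r=0$. The other two inequalities follow by duality.
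\end{proof}

The {\it shift} $S_{ij}$ replaces $j$ by $i$ in every member of a family that contains $j$ and not $i$, unless the resulting set is already present. It preserves size, and applied to two families at once it preserves the cross $t$-intersecting property \cite{F87}. For sets of equal size write $B\preceq B_0$ if, for each $i$, the $i$th smallest element of $B$ is at most that of $B_0$. A family is {\it shifted} if it is closed downwards under $\preceq$. Repeated shifts with $i<j$ make a family shifted. The next two lemmas are standard consequences of Frankl's walk method \cite{F78,F87}.

\begin{lem}\label{lem-walk}
For $A,B_0\subset[N]$,
\[
\min_{B\preceq B_0}|A\cap B|=\max_{0\leq i\leq N}\bigl(|B_0\cap[i]|-|[i]\setminus A|\bigr).
\]
In particular, if $\hf,\hg$ are shifted and cross $t$-intersecting, then for all $F\in\hf$, $G\in\hg$ there is $i$ with
\begin{align}\label{ineq-walk}
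|F\cap[i]|+|G\cap[i]|-i\geq t.
\end{align}
\end{lem}

\begin{proof}
The sets $B\preceq B_0$ are the transversals of the system of intervals $[b]$, $b\in B_0$, so they are the bases of a matroid. By the deficiency form of Hall's theorem, the rank of $[N]\setminus A$ in this matroid is $|B_0|$ minus the stated maximum.
\end{proof}

\begin{lem}\label{lem-cross}
If $\hf,\hg\subset\binom{[n]}{k}$ are cross $t$-intersecting, then
$\min\{|\hf|,|\hg|\}\leq\binom{n}{\ell}\leq4\sqrt{\ell+1}\,M$.
\end{lem}

\begin{proof}
We may suppose that both families are shifted. By \eqref{ineq-walk}, in one of them every member $F$ has $2|F\cap[i]|-i\geq t$ for some $i$. By the reflection principle there are $\binom n\ell$ such $k$-sets.

Next let $|\ha_r|=M$. The numbers $\binom{t+2r}{i}\binom{u+2s}{\ell-i}/\binom n\ell$ form a hypergeometric distribution with variance at most $\ell/4$. By Chebyshev's inequality its largest term is at least $1/(4\sqrt{\ell+1})$. By \eqref{eq-rho} and its dual, the term $i=r$ is at least as large as its neighbors, so it is the largest by log-concavity. Its numerator is the size of a layer of $\ha_r$.
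\end{proof}

Given a partition of $[n]$, a {\it class} consists of all sets having a prescribed number of elements in each part.

\begin{lem}\label{lem-class}
Consider a non-empty relation between two classes $\Omega,\Omega'$ that is invariant under permutations within the parts. If no member of $\hp\cap\Omega$ is related to a member of $\hq\cap\Omega'$, then
\[
\frac{|\hp\cap\Omega|}{|\Omega|}\leq\frac{|\Omega'\setminus\hq|}{|\Omega'|}.
\]
\end{lem}

\begin{proof}
The relation is a biregular bipartite graph. Count the edges leaving $\hp\cap\Omega$.
\end{proof}

\section{Sets outside a Frankl family}

The following inequality is the source of all our exact bounds. For fixed $t$, related estimates appear in \cite{EKL}. We need to allow arbitrary $t$ and two different uniformities.

\begin{prop}\label{prop-local}
There are constants $c_0>0$ and $K_0$ such that the following holds for all integers $K_0\leq K\leq n/4$. Let $\hq\subset\ha_J$ and $|\hq|\geq(1-K^{-3K})M$. Let $t'\in\{t-1,t\}$ and $u'\in\{u-1,u\}$ be positive, and put $k'=n-k+t'-u'$. Suppose that $\hp\subset\binom{[n]}{k'}$ and $\hq$ are cross $t'$-intersecting, and that $|F\cap J|<t'+r$ for all $F\in\hp$. Then
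\[
|\hp|\leq\lambda^{-c_0K}\,|\ha_J\setminus\hq|.
\]
\end{prop}

\begin{proof}
Fix a small constant $\gamma>0$ with $(1+\gamma)^4\leq1+\eps$, and put
\[
\mu=\frac{\lambda}{(1+\gamma)^2},\qquad\Lambda=(1+\gamma)\lambda,\qquad\tau=\frac{\mu-1}{\mu+1}.
\]
We have $\mu\geq\sqrt\lambda$, so $\tau$ and $\log\mu$ have positive lower bounds independent of $\gamma$. We may therefore also require that $e^{14\sqrt\gamma}\leq\mu^{\tau/4}$. If $K_0$ is large, Lemma \ref{lem-balanced} gives
\begin{align}\label{ineq-3.1}
(1+\gamma)\mu r\leq t+r-1,\qquad t+r\leq\Lambda(r+1),
\end{align}
and likewise for $(u,s)$.

Call $F\sd J$ the {\it defect set} of $F$. Order $J$ and $L$ separately. By applying shifts inside $J$ and inside $L$ to both families, we may assume that the defect sets of $\hq$ are shifted within each of $J$ and $L$. These shifts preserve all the hypotheses.

\begin{claim}\label{claim-test}
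Some member of $\hq\cap\hl_0(J)$ has a defect set $B_0$ such that
\begin{itemize}
\item[(a)] $|B_0\cap I|\leq|I|/(1+\mu)$ for every initial segment $I$ of $J$ or of $L$;
\item[(b)] $B_0$ avoids the first $\min\{K,t+r\}$ elements of $J$ and the first $\min\{K,u+s\}$ elements of $L$.
\end{itemize}
\end{claim}

\begin{proof}
Let $B$ be a uniformly random $r$-subset of $J$. Its densities in the non-empty initial segments form a reverse martingale with mean $r/|J|$. By the maximal inequality and \eqref{ineq-3.1}, it satisfies (a) with probability at least
$1-\frac{1+\mu}{1+(1+\gamma)\mu}\geq\gamma/3$.
It satisfies (b) with probability at least $(4K)^{-K}$, because $t+r>|J|/2$ implies $(t+r-i)/|J|\geq1/(4K)$ for $i<\min\{K,t+r\}$. Conditioning on (b) moves $B$ stochastically to the right, which makes (a) no less likely. The same applies in $L$.

Thus the proportion of suitable sets in $\hl_0(J)$ is at least $(4K)^{-2K}\gamma^2/9$. By \eqref{ineq-layer} they number more than $K^{-3K}M\geq|\ha_J\setminus\hq|$ when $K_0$ is large.
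\end{proof}

Let $F\in\hp$ have defect set $A$. For some $j\geq1$,
\[
|J\setminus A|=t'+r-j,\qquad|L\setminus A|=u'+s-j.
\]
If $G\in\hl_0(J)$ has defect set $B$, then $|F\cap G|=t'-j+|A\cap B|$. Hence $|A\cap B|\geq j$ whenever $G\in\hq$. Apply Lemma \ref{lem-walk} to $A,B_0$ in $J$ and in $L$, and let $I_1\subset J$, $I_2\subset L$ be initial segments attaining the two maxima. For $h=1,2$ put
\[
T_h=|I_h|,\qquad y_h=|I_h\setminus A|,\qquad e_h=|B_0\cap I_h|-y_h\geq0.
\]
Then $e_1+e_2\geq j$.

We show that $T:=T_1+T_2>K$. Suppose not. If $t+r\geq K$, then $e_1=0$ by (b). If $t+r<K$, then $B_0\cap J$ consists of the last $r$ elements of $J$, and $e_1=\max\{j-t',0\}<j$. The corresponding statements hold for $e_2$. Since $(t+r)+(u+s)\geq n/2\geq2K$, one of $e_1,e_2$ is zero and the other is less than $j$, a contradiction.

Choose integers $0\leq j_h\leq e_h$ with $j_1+j_2=j-1$. Put $v_h=y_h+j_h$ and $z_h=T_h-2v_h$. From $v_h\leq|B_0\cap I_h|$ and (a) we get
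\begin{align}\label{ineq-3.2}
v_1\leq r,\qquad v_2\leq s,\qquad v_h\leq\frac{T_h}{1+\mu},\qquad z_h\geq(\mu-1)v_h,\qquad z_h\geq\tau T_h.
\end{align}
Consider the partition of $[n]$ into $I_1$, $I_2$, $P_1=J\setminus I_1$ and $P_2=L\setminus I_2$, and let $\Omega$ be the class of $F$. We now define a much larger class $\Omega'\subset\ha_J$. Put
\[
i_1=\min\{j_1,u'-1\},\qquad i_2=\min\{j_2,t'-1\},\qquad\alpha_1=t'-1-i_2,\qquad\alpha_2=u'-1-i_1,
\]
and let $f_h=|P_h\cap A|$ and $g_h=|P_h\setminus A|-\alpha_h$. Then
\[
g_1=r-v_1-(j_2-i_2),\qquad g_2=s-v_2-(j_1-i_1).
\]
We have $g_1\geq0$: this is clear if $\alpha_1=0$, and otherwise $g_1=r-v_1$. Similarly $g_2\geq0$. Let $\Omega'$ consist of the sets whose defect set has $y_h+i_h$ elements in $I_h$ and $g_h$ elements in $P_h$, for $h=1,2$. Such a set has $r-b$ defects in $J$ and $s-b$ defects in $L$, where $b=j-1-i_1-i_2\geq0$. Hence $\Omega'\subset\ha_J$.

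There is $G\in\Omega'$ whose defect set contains $(I_1\cup I_2)\setminus A$ and is disjoint from $A$ on $P_1\cup P_2$. It satisfies $|F\cap G|=\alpha_1+i_2=t'-1$. Applying Lemma \ref{lem-class} to the relation $|F\cap G|<t'$, we obtain
\begin{align}\label{ineq-3.3}
|\hp\cap\Omega|\leq\frac{|\Omega|}{|\Omega'|}\,|\ha_J\setminus\hq|.
\end{align}
By \eqref{ineq-3.2} we have $\binom{T_h}{y_h}\leq\mu^{-i_h}\binom{T_h}{y_h+i_h}$. Since $|P_h|=f_h+g_h+\alpha_h$, it follows that
\[
\frac{|\Omega|}{|\Omega'|}\leq\mu^{-i_2}R_1\cdot\mu^{-i_1}R_2,\qquad\mbox{where }
R_h=\frac{\binom{|P_h|}{f_h}}{\binom{|P_h|}{g_h}}=\frac{\prod_{q=1}^{f_h}(1+\alpha_h/q)}{\prod_{q=1}^{g_h}(1+\alpha_h/q)}.
\]

\begin{claim}\label{claim-ratio}
$\mu^{-i_2}R_1\leq\mu^{2-\tau T_1/2}e^{7\sqrt\gamma\,T}$ and $\mu^{-i_1}R_2\leq\mu^{2-\tau T_2/2}e^{7\sqrt\gamma\,T}$.
\end{claim}

\begin{proof}
By symmetry it is enough to prove the first inequality. Note that for $\alpha_1>0$,
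\begin{align}\label{eq-3.4}
i_2=j_2,\qquad g_1=r-v_1,\qquad f_1-g_1=t-t'+1+j_2-z_1\leq j_2+2-z_1.
\end{align}

{\bf Case 1.} $\alpha_1>0$ and $f_1>g_1$.

By \eqref{eq-3.4} we have $\alpha_1\leq t-1-z_1$. Hence \eqref{ineq-3.1} and \eqref{ineq-3.2} give
\[
\alpha_1\leq(\Lambda-1)(r+1)-(\mu-1)v_1=(\Lambda-1)(g_1+1)+(\Lambda-\mu)v_1.
\]
As $\Lambda-\mu\leq3\gamma\Lambda$, for every $q>g_1$ we get
\[
1+\frac{\alpha_1}{q}\leq\Lambda\left(1+\frac{3\gamma T}{q}\right)\leq\mu\exp\left(3\gamma+\sqrt{3\gamma T/q}\right).
\]
Now $R_1$ is a product of $f_1-g_1\leq j_2+2\leq T$ such factors, and $\sum_{q\leq T}q^{-1/2}\leq2\sqrt T$. Therefore $R_1\leq\mu^{j_2+2-z_1}e^{7\sqrt\gamma\,T}$, and $z_1\geq\tau T_1$ completes this case.

Outside Case 1 we have $R_1\leq1$, and two possibilities remain.

{\bf Case 2.} $R_1\leq 1$ and $\alpha_1\leq(t-1)/2$.

By \eqref{ineq-3.1}, $T_1\leq t+2r\leq t/\tau$. Hence $i_2\geq(t-3)/2\geq\tau T_1/2-2$, as required.

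{\bf Case 3.} $f_1\leq g_1$ and $\alpha_1>(t-1)/2$.

For $1\leq q\leq g_1\leq r$, \eqref{ineq-3.1} gives $1+\alpha_1/q\geq(1+\mu)/2\geq\sqrt\mu$. By \eqref{eq-3.4}, $R_1\leq\mu^{(j_2+2-z_1)/2}$, which is again enough.
\end{proof}

Claim \ref{claim-ratio} and the choice of $\gamma$ yield $|\Omega|/|\Omega'|\leq\mu^{4-\tau T/4}$. The class $\Omega$ is determined by $(T_1,T_2,y_1,y_2,j_1,j_2)$, so at most $(T+1)^5$ classes occur for a given $T$. The classes that occur cover $\hp$. Summing \eqref{ineq-3.3},
\[
|\hp|\leq|\ha_J\setminus\hq|\sum_{T>K}(T+1)^5\mu^{4-\tau T/4}.
\]
Since $\mu\geq\sqrt\lambda\geq\sqrt{1+\eps}$, the sum is at most $\lambda^{-c_0K}$ for suitable $c_0$ and $K_0$.
\end{proof}

Put $\theta_K=2(1+\eps)^{-c_0K}$. For links we obtain the following statement.

\begin{cor}\label{cor-link}
Let $\hf\subset\binom{[n]}{k}$ be $t$-intersecting, $k>t$, and $K_0\leq K\leq(n-1)/4$. Suppose that $x\notin J$ and $|\hf(x)\cap\ha_J(x)|\geq(1-K^{-3K})D$. Then all but at most $\theta_K|\ha_J(x)\setminus\hf(x)|$ members of $\hf\setminus\ha_J$ contain $x$ and belong to $\hl_1(J)$.
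\end{cor}

\begin{proof}
Apply Proposition \ref{prop-local} twice on the ground set $[n]\setminus\{x\}$, with $\hq=\hf(x)\cap\ha_J(x)$. Here $u+1$ plays the role of $u$. First let $\hp$ consist of the members of $\hf\setminus\ha_J$ avoiding $x$, and take $(t',u')=(t,u)$. Then let $\hp=\{E\in\hf(x)\colon|E\cap J|\leq t+r-2\}$ and take $(t',u')=(t-1,u)$. For $t=1$ the second family is empty, as \eqref{ineq-3.1} forces $r=0$.
\end{proof}

\section{Families of nearly maximum size}

We need the following auxiliary statement, with a constant that is independent of $t$.

\begin{prop}\label{prop-stab}
There is a constant $\eta_0>0$ such that the following holds for $0\leq\eta\leq\eta_0$. If $\hf\subset\binom{[n]}{k}$ is $t$-intersecting and $|\hf|\geq(1-\eta)M$, then $|\hf\cap\ha_J|\geq(1-2\eta)M$ for some Frankl family $\ha_J$.
\end{prop}

For fixed $t$, a sharp stability theorem was proved by Ellis, Keller and Lifshitz \cite{EKL}. As in their work, we combine a local estimate with the exchange operations of Ahlswede and Khachatrian \cite{AK}. Carrying closeness backwards through compressions is also the method of Keevash and Long \cite{KL}.

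By Proposition \ref{prop-local} there is a constant $\beta>0$ with the following property: if $\hf$ is $t$-intersecting and $|\hf\cap\ha_J|\geq(1-\beta)M$, then $|\hf\setminus\ha_J|\leq\frac12|\ha_J\setminus\hf|$. Call $\hf$ {\it close} if $|\hf\cap\ha_J|\geq(1-\beta)M$ for some $J$. If in addition $|\hf|\geq(1-\eta)M$, then $|\ha_J|\leq M$ implies
\begin{align}\label{ineq-4.1}
|\hf\setminus\ha_J|\leq\eta M,\qquad|\ha_J\setminus\hf|\leq2\eta M,\qquad|\hf\cap\ha_J|\geq(1-2\eta)M.
\end{align}
So we have to show that every $t$-intersecting family of size at least $(1-\eta)M$ is close. For the rest of this section $\eta$ is sufficiently small in terms of $\eps$ and $\beta$.

\begin{lem}\label{lem-hybrid}
Let $\ha_J,\ha_{J'}$ be Frankl families with $|J\sd J'|=2$, $|J|\leq|J'|$ and $|\ha_J|\geq(1-2\eta)M$. If $\hf$ is $t$-intersecting and $|\hf\cap(\ha_J\cup\ha_{J'})|\geq(1-2\eta)M$, then $\hf$ is close.
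\end{lem}

\begin{proof}
Let $\hd=\ha_J\setminus\ha_{J'}$ and $\hd'=\ha_{J'}\setminus\ha_J$. Join $F\in\hd$ to $F'\in\hd'$ if $|F\cap F'|<t$. This means that $F,F'$ cover $J\cap J'$ and are disjoint outside $J\cup J'$. So the graph is the tensor product of two bipartite graphs of the form $\Gamma(N,a,b)$, in which an $a$-subset and a $b$-subset of an $N$-set are adjacent when they are disjoint. The factors are
\begin{align*}
&\Gamma(t+2r-1,r,r)\mbox{ and }\Gamma(u+2s-1,s,s)&&\mbox{if }|J'|=|J|,\\
&\Gamma(t+2r,r,r+1)\mbox{ and }\Gamma(u+2s-2,s,s-1)&&\mbox{if }J\subset J'.
\end{align*}
It is well known that the ratio of the second to the first singular value of $\Gamma(N,a,b)$ is $\sqrt{ab/((N-a)(N-b))}$, read as $0$ if $ab=0$. By Lemma \ref{lem-balanced} with $\gamma=\eps/2$, this ratio $\sigma$ for our graph satisfies $\sigma^2\leq(1+\eps/2)/(1+\eps)$.

Let $\xi,\xi'$ be the densities of $\hf$ in $\hd,\hd'$, and put $\zeta=2\eta M/\max\{|\hd|,|\hd'|\}$. Since $|\ha_J|,|\ha_{J'}|\leq M$, the hypothesis gives $1-\xi-\xi'\leq\zeta$. As $\hf$ spans no edge, the expander mixing inequality (see \cite{Hae}) gives $\xi\xi'\leq\sigma^2(1-\xi)(1-\xi')$. Thus $\xi\xi'=O(\zeta)$. Either $\zeta\geq1/2$ or $\max\{\xi,\xi'\}\geq1/4$, and in both cases $\min\{\xi,\xi'\}=O(\zeta)$. Hence $\hf$ has only $O(\eta)M$ members in one of $\hd,\hd'$, and it is close.
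\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-stab}]
Let $\hf$ be a largest $t$-intersecting family that is not close, and suppose that $|\hf|\geq(1-\eta)M$.

No shift of $\hf$ is close. Indeed, suppose that $S_{ij}(\hf)$ satisfies \eqref{ineq-4.1}, and let $J'$ be the image of $J$ under the transposition of $i$ and $j$. Then $\hf$ and $S_{ij}(\hf)$ have equally many members in $\ha_J\cup\ha_{J'}$. So $\hf$ is close, trivially if $J'=J$ and by Lemma \ref{lem-hybrid} otherwise. We may therefore assume that $\hf$ is shifted.

Every $t$-intersecting family $\hf'$ with $|\hf'|>|\hf|$ is close, and then \eqref{ineq-4.1} gives
\begin{align}\label{ineq-4.2}
|\hf'\setminus\hf|\geq(\beta-2\eta)M,\qquad\mbox{whereas}\qquad|\hf'|-|\hf|\leq\eta M.
\end{align}
In particular no set can be added to $\hf$.

Let $m$ be minimal such that $\hf$ is invariant under permutations of $[m+1,n]$. Let $m'$ be maximal such that it is invariant under permutations of $[m']$. Since $\hf$ is neither empty nor complete, $1\leq m'\leq m<n$. Put $\bar m=n(t-1)/(t+u-2)$. Duality, followed by reversing $[n]$, keeps the family shifted and turns $(m',m,\bar m)$ into $(n-m,n-m',n-\bar m)$. So we may assume that
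\begin{align}\label{ineq-4.3}
m+m'\geq2\bar m.
\end{align}

The family $\hf$ consists of all $k$-sets whose trace on $[m]$ lies in $\hht=\{F\cap[m]\colon F\in\hf\}$. Any two traces extend to members that either cover $[m+1,n]$ or are disjoint there. For these, the left side of \eqref{ineq-walk} is monotone on $[m,n]$ and ends at $2k-n<t$. Hence any two traces satisfy \eqref{ineq-walk} for some $i\leq m$, and $\hht$ is $t$-intersecting. For $a>k-(n-m)$ define
\[
\hg_a=\{G\in\hht\colon|G|=a,\ m\in G,\ G\setminus\{m\}\notin\hht\}.
\]
Some $\hg_a$ is non-empty, by the minimality of $m$. Suppose that $G\in\hg_a$, $G'\in\hht$ and $|(G\setminus\{m\})\cap G'|<t$. Then the index $i$ above must be $m$, and it follows that
\begin{align}\label{eq-4.4}
G\cup G'=[m]\qquad\mbox{and}\qquad G'\in\hg_{m+t-a}.
\end{align}

\begin{claim}\label{claim-middle}
If $\hg_a\neq\emptyset$ then $2a=m+t$.
\end{claim}

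\begin{proof}
Suppose that $b=m+t-a\neq a$. By \eqref{eq-4.4}, we keep the $t$-intersecting property if we delete the traces in $\hg_b$ and add the traces $G\setminus\{m\}$ for $G\in\hg_a$. This removes $x_b=|\hg_b|\binom{n-m}{k-b}$ sets and adds $y_a=|\hg_a|\binom{n-m}{k-a+1}>0$ sets. So $\hg_b\neq\emptyset$, and the roles of $a$ and $b$ can be exchanged. Let $a<b$. Since $m\geq\bar m$,
\[
2(k-b+1)\leq n-m-(u-1)\leq\frac{2(u-1)}{\lambda-1}.
\]
Consequently
\[
\frac{y_ay_b}{x_ax_b}=\frac{u+k-a}{k-a+1}\cdot\frac{u+k-b}{k-b+1}\geq\lambda\geq1+\eps.
\]
Thus one of the two exchanges adds at least $\sqrt{1+\eps}$ times as many sets as it removes. This contradicts \eqref{ineq-4.2}.
\end{proof}

We can now write $m=t+2r$, $a=t+r$, $s=k-a$ and $J=[m]$. For $i<m$ let $h_i$ be the proportion of members of $\hg_a$ that avoid $i$. Delete the traces in $\hg_a$ that contain $i$, and add $G\setminus\{m\}$ for the remaining $G\in\hg_a$. By \eqref{eq-4.4} this gives a $t$-intersecting family $\hf_i$. It is larger than $\hf$ exactly when $h_i>\frac{s+1}{n-m+1}$.

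Some $i$ satisfies this inequality. If $m'\leq m-3$, then $m>\bar m+1$ by \eqref{ineq-4.3}. This is equivalent to $\frac{r}{m-1}>\frac{s+1}{n-m+1}$, and the left side is the average of the $h_i$. Suppose next that $m'\geq m-2$. If some $G\in\hg_a$ contained $[m'+1,m]$, then $[r+1,m]\in\hht$ by symmetry, and $\ha_J\subset\hf$ by shiftedness. As $\hht$ is $t$-intersecting, $\hf$ would equal $\ha_J$ and so be close. Hence $m'=m-2$ and $h_{m-1}=1$.

Fix such an $i$. Then $\hf'=\hf_i$ satisfies \eqref{ineq-4.1} with some Frankl family $\ha_I$. By Claim \ref{claim-middle}, $\hf'$ is invariant under permutations of $[m,n]$. Moreover, only sets containing $m$ were removed and only sets avoiding $m$ were added. Hence $\hf'$ is closed under replacing an element $y\geq m$ of a member by any element outside that member. It follows that $I\subset[m-1]$. Otherwise take $y\in I$ with $y\geq m$ and any $x\notin I$. At least a quarter of the sets in $\hl_0(I)$ contain $y$ and avoid $x$. All but $2\eta M$ of them give members of $\hf'\setminus\ha_I$ when $y$ is replaced by $x$, contrary to \eqref{ineq-layer} and \eqref{ineq-4.1}.

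Since $\hf'\setminus\hf\subset\hl_1(J)$ and $\hf\setminus\hf'\subset\hl_0(J)$, we obtain
\begin{align}\label{ineq-4.5}
|\ha_I\setminus(\hf\cup\hl_1(J))|\leq2\eta M,\qquad|\hf\setminus(\ha_I\cup\hl_0(J))|\leq\eta M.
\end{align}
As $\hf$ is shifted, replacing an element of $I$ by a smaller element outside $I$ does not decrease $|\hf\cap\ha_I\cap\hl_j(J)|$ for any $j$. So we may assume in \eqref{ineq-4.5} that $I=[m-2g]$ with $g\geq1$. If $g=1$, Lemma \ref{lem-hybrid} shows that $\hf$ is close. Hence $g\geq2$.

Partition $[n]$ into the intervals $I$, $J\setminus I$ and $L$. The classes $\hz_j=\hl_0(I)\cap\hl_j(J)$ have sizes proportional to $\binom{2g}{g-j}\binom{u+2s}{s+j}$. Lemma \ref{lem-balanced} applied to $\ha_I$ with $\gamma=\eps/2$ gives $u\geq2$, since $s+g>0$. Therefore $|\hz_0|\leq2|\hz_1|\leq16|\hz_2|$. Also $|\hz_{-j}|\leq|\hz_j|$ for $j\geq0$. Thus $\sum_{j\geq2}|\hz_j|\geq|\hl_0(I)|/34$. By \eqref{ineq-layer} and \eqref{ineq-4.5}, there is $j\geq2$ such that $\hz_j\neq\emptyset$ and $|\hz_j\setminus\hf|=O(\eta)|\hz_j|$.

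Let $\Omega$ be any class in $\hl_0(J)\setminus\ha_I$. Relate $F\in\Omega$ to $G\in\hz_j$ if on each of the three intervals they are disjoint or cover it. This relation is non-empty. For a related pair the left side of \eqref{ineq-walk} is monotone on each interval, and it is below $t$ at $i=0,|I|,m,n$. So $F$ and $G$ are not both in $\hf$, and Lemma \ref{lem-class} gives $|\hf\cap\Omega|=O(\eta)|\Omega|$. Sum over $\Omega$ and use $|\hl_0(J)|\leq M$ and \eqref{ineq-4.5}. We get $|\hf\setminus\ha_I|=O(\eta)M$, so $\hf$ is close after all.
\end{proof}

\section{Families with many large degrees}

From now on $\ell\geq1$ and $u\geq\eps n$. The hypothesis $n\geq(1+\eps)(2k-t)$ takes this form after replacing $\eps$ by $\eps/(1+\eps)$. Put
\[
p=\frac{\ell}{n}\leq\frac{1-\eps}{2},\qquad\omega=\log\frac{1-p}{p}.
\]
Let $H$ be the binary entropy function and $\KL$ the relative entropy. For $J_0\subset[n]$ let $\nu_{J_0}$ be the law of the random set that differs from $J_0$ in each element independently with probability $p$. We identify a non-empty family $\hg$ with the uniform distribution on it, and we put $\Delta(\hg)=nH(p)-\log|\hg|$. Then
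\begin{align}\label{eq-5.1}
0\leq\KL(\hg\,\|\,\nu_{J_0})=\omega\bigl(\E_{F\in\hg}|F\sd J_0|-\ell\bigr)+\Delta(\hg).
\end{align}

The next lemma finds a center for $\hf$ without shifting. It uses a coordinatewise coupling in the spirit of Marton \cite{Mar}.

\begin{lem}\label{lem-entropy}
For every non-empty $t$-intersecting $\hf\subset\binom{[n]}{k}$ there is $J_0\subset[n]$ such that $\KL(\hg\,\|\,\nu_{J_0})=O(\Delta(\hg))$ for all non-empty $\hg\subset\hf$.
\end{lem}

\begin{proof}
Put $p_1=1/2-\eps/4$. The function $\KL(p_1\|p)/\omega$ of $p$ is positive and continuous on $(0,(1-\eps)/2]$ and tends to $p_1$ at $0$. So there is a constant $0<\theta\leq\eps/2$ with $\KL(p_1\|p)\geq2\theta\omega$.

We generate uniformly random sets $A\in\hf$ and $B\in\hg$ together, one coordinate at a time. Let
\[
a_i=\Pr(i\in A\mid A\cap[i-1]),\qquad b_i=\Pr(i\in B\mid B\cap[i-1]).
\]
Step $i$ is {\it good} if $a_i,b_i\leq p_1$ or $a_i,b_i\geq1-p_1$, and {\it bad} otherwise. In a good step we couple the two indicators so that they differ with the largest possible probability, which is $\min\{a_i+b_i,2-a_i-b_i\}$. In a bad step we do the same with probability $1-\theta$, and otherwise choose them independently.

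Let $q_i$ be the conditional probability that the indicators differ. We claim that
\[
H(a_i)+H(b_i)\leq-2\log(1-p)+\omega q_i-\theta\omega\cdot\mathbf 1[\mbox{step $i$ is bad}].
\]
By symmetry assume $a_i+b_i\leq1$, and use $H(a)=-\log(1-p)+\omega a-\KL(a\|p)$. In a good step $q_i=a_i+b_i$. In a bad step $q_i\geq a_i+b_i-\theta$ and $\max\{a_i,b_i\}>p_1$. The claim follows. Take expectations and sum over $i$. The chain rule and $|A\sd B|\leq2\ell$ show that the expected number $N$ of bad steps satisfies
\begin{align}\label{ineq-5.2}
\theta\omega N\leq\Delta(\hf)+\Delta(\hg)\leq2\Delta(\hg).
\end{align}

In every step the conditional correlation of the two indicators is at most $1-\theta$ in absolute value. In a good step this is because $p_1/(1-p_1)\leq1-\eps/2$. Consider any functions $f(A)$ and $g(B)$. The $i$th increments of their Doob martingales are predictable multiples of $\mathbf 1[i\in A]-a_i$ and $\mathbf 1[i\in B]-b_i$. Orthogonality of the increments and the Cauchy--Schwarz inequality give $\Cov(f,g)\leq(1-\theta)\sqrt{\Var f\Var g}$. Hence $\E(f-g)^2\geq\theta\Var f$.

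Apply this to $f_i=\mathbf 1[a_i>1/2]$ and $g_i=\mathbf 1[b_i>1/2]$, which agree when step $i$ is good. Define $J_0=\{i\colon\E f_i>1/2\}$; this set does not depend on $\hg$. Then
\[
\Pr\bigl(f_i\neq\mathbf 1[i\in J_0]\bigr)\leq2\Var f_i\leq\frac2\theta\Pr(\mbox{step $i$ is bad}).
\]
If step $i$ is good and $f_i=\mathbf 1[i\in J_0]$, then $i$ lies in at most one of $A\sd J_0$ and $B\sd J_0$. Therefore
\[
\E|A\sd J_0|+\E|B\sd J_0|\leq2\ell+2(1+2/\theta)N.
\]
Add the identities \eqref{eq-5.1} for $\hf$ and $\hg$ and use \eqref{ineq-5.2}.
\end{proof}

Fix a $t$-intersecting family $\hf$ with $|\hf|\geq D$, and let $J_0$ be given by Lemma \ref{lem-entropy}. By Lemma \ref{lem-cross}, $D\geq\binom{n-1}{\ell-1}/(4\sqrt\ell)\geq e^{nH(p)}n^{-O(1)}$. So the variational formula for relative entropy shows that, for every $\hg\subset\hf$ with $|\hg|\geq D$ and every function $\phi$,
\begin{align}\label{ineq-dv}
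\E_{F\in\hg}\,\phi(F)\leq\log\E_{\nu_{J_0}}e^{\phi}+O(\log n).
\end{align}

\begin{lem}\label{lem-center}
We have $\ell-r^*\geq\eps\ell$ and $|J_0|\leq t+2r^*+O(\sqrt{\ell\log n}+\log n)$. If $t\leq\sqrt n$ and $\ell\leq(\log n)^2$, then $|J_0|\leq t+O(1)$.
\end{lem}

\begin{proof}
The first assertion follows from $r^*=\lfloor(t-1)\ell/(t+u-1)\rfloor$. Let $0<\xi\leq1$ and $\phi(F)=\xi(|J_0\setminus F|-|F\setminus J_0|)$. On $\hf$ this equals $\xi(|J_0|-k)$. By \eqref{ineq-dv},
\[
\xi(|J_0|-k)\leq\xi(2p|J_0|-\ell)+\xi^2\ell+O(\log n).
\]
Take $\xi=\min\{1,\sqrt{(\log n)/\ell}\}$. Since $t/(1-2p)=t+2t\ell/(t+u)\leq t+2r^*+O(1)$, the second assertion follows.

Under the additional assumptions we now have $|J_0|=O(\sqrt n)$, so $p|J_0|\leq n^{-1/3}$. Using \eqref{ineq-dv} with $\phi(F)=\frac13|J_0\setminus F|\log n$, we get $\E_{F\in\hf}|J_0\setminus F|=O(1)$. As $\omega\geq\frac12\log n$, \eqref{eq-5.1} gives $\E_{F\in\hf}|F\sd J_0|\geq\ell-O(1)$. It remains to average the identity $|J_0|=k+2|J_0\setminus F|-|F\sd J_0|$.
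\end{proof}

We come to the main step. Its error term is a small fraction of $D$, which may be far smaller than $M$.

\begin{prop}\label{prop-structure}
For every $\beta>0$ there is $C_1=C_1(\eps,\beta)$ such that the following holds for $n\geq n_0(\eps,\beta)$. Let $X$ be a set of vertices of degree at least $D$ in $\hf$, with $|X\setminus J_0|\geq C_1\ell^{3/4}$. Then there is a Frankl family $\ha_J$ such that $X\not\subset J$ and
\[
|\hf\setminus\ha_J|\leq\beta D.
\]
\end{prop}

\begin{proof}
Let $\eta>0$ be small in terms of $\eps$ and $\beta$. We distinguish two cases.

\vspace{3pt}
{\bf Case 1.} $n\leq\ell^{5/3}$.
\vspace{3pt}

Put $Y=X\setminus J_0$. Then $p|Y|\geq\ell^{1/12}\geq n^{1/20}$. So \eqref{ineq-dv} with $\phi(F)=\eta|F\cap Y|$ gives $\E_{F\in\hf}|F\cap Y|\leq(1+\eta)p|Y|$. Hence some $x\in Y$ satisfies
\begin{align}\label{ineq-5.4}
D\leq|\hf(x)|\leq(1+\eta)p|\hf|.
\end{align}
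Consider a Frankl family of size $M$. By \eqref{ineq-layer} its members have on average $s-O(1)$ elements in $L$. Lemma \ref{lem-balanced} with $\gamma=0$ gives $s+1\geq p|L|\geq\eps\ell$. The vertices of $L$ have degree at most $D$ in this family, so $D\geq(1-O(1/\ell))pM$.

Together with \eqref{ineq-5.4} this yields $|\hf|\geq(1-2\eta)M$. By Proposition \ref{prop-stab}, $|\hf\cap\ha_J|\geq(1-4\eta)M$ for some $J$. A vertex of $J$ lies in more than half of the members of $\ha_J$, so its degree in $\hf$ is at least $(1/2-O(\eta))M$. Thus $x\notin J$ by \eqref{ineq-5.4}. Finally $\lambda^{-1}\leq4p$, and Proposition \ref{prop-local} with a constant $K\geq1/c_0$ gives
\[
|\hf\setminus\ha_J|\leq4\eta M/\lambda=O(\eta)D.
\]

{\bf Case 2.} $n>\ell^{5/3}$.
\vspace{3pt}

Suppose that $Y\subset X\setminus J_0$ and $p|Y|\leq n^{-1/20}$. For $x\in Y$ apply \eqref{ineq-dv} to $\hg=\{F\in\hf\colon x\in F\}$ and $\phi(F)=\frac1{20}|F\cap Y|\log n$. We obtain
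\begin{align}\label{ineq-5.5}
\E_{F\in\hg}|F\cap Y|\leq C_2,
\end{align}
where $C_2\geq1$ depends only on $\eps$. Put $z=\lceil20\sqrt\ell/\eta\rceil$ and $w=\lceil C_2z/\eta\rceil$. If $C_1$ is large, we can choose $Y\subset X\setminus J_0$ of size $w$. Since $p\sqrt\ell<n^{-1/10}$, the condition $pw\leq n^{-1/20}$ holds for large $n$.

Choose a random $z$-subset $Z$ of $Y$, then a random $x\in Z$, and then a random $F\in\hf$ containing $x$. By \eqref{ineq-5.5}, $F\cap Z\neq\{x\}$ has probability at most $C_2z/w\leq\eta$. Fix a set $Z$ for which this probability is at most $\eta$. After discarding at most half of its elements, we have $|Z|\geq10\sqrt\ell/\eta$, and for every $x\in Z$ the family
\[
\he_x=\{F\setminus\{x\}\colon F\in\hf,\ F\cap Z=\{x\}\}
\]
has at least $(1-2\eta)|\hf(x)|$ members. These families are pairwise cross $t$-intersecting.

Let $\hp_x$ consist of the members of $\he_x$ that lie in no other $\he_y$. Split $Z$ into two parts, each of size at least $4\sqrt\ell/\eta$. The unions of the $\hp_x$ over the two parts are cross $t$-intersecting. By Lemma \ref{lem-cross} one of them has at most $4\sqrt\ell\,D$ members. The $\hp_x$ are disjoint, so $|\hp_x|\leq\eta D$ for some $x\in Z$.

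Every member of $\he=\he_x\setminus\hp_x$ lies in some $\he_y$ with $y\neq x$. Hence $\he$ is $t$-intersecting, and
\[
D\geq|\he|\geq(1-3\eta)|\hf(x)|\geq(1-3\eta)D.
\]
Proposition \ref{prop-stab} on the ground set $[n]\setminus\{x\}$ provides $J\not\ni x$ with $|\he\cap\ha_J(x)|\geq(1-6\eta)D$. Thus $|\hf(x)\sd\ha_J(x)|=O(\eta)D$. This bounds the number of members of $\hf\setminus\ha_J$ containing $x$. By Corollary \ref{cor-link}, the number of those avoiding $x$ is also $O(\eta)D$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main-1}, \ref{thm-main-2} and \ref{thm-main-3}}

In their work on $t=1$, Frankl and Wang \cite{FW} show under suitable conditions that a vertex of large degree lies in more than half of the sets outside a star, and then they double count. We use the same idea with a Frankl family in place of the star.

\begin{lem}\label{lem-count}
Let $\hf\subset\binom{[n]}{k}$ be $t$-intersecting and let $X$ be a set of vertices of degree at least $D$. Suppose that $\ho=\hf\setminus\ha_J$ satisfies $|\ho|\leq K^{-3K}D$, where $K_0\leq K\leq(n-1)/4$. Then every $x\in X\setminus J$ satisfies
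\begin{align}\label{ineq-6.1}
|\ha_J(x)\setminus\hf(x)|+\bigl(D-|\ha_J(x)|\bigr)\leq|\ho|
\end{align}
and lies in at least $(1-\theta_K)|\ho|$ members of $\ho\cap\hl_1(J)$. If $\ho\neq\emptyset$, then
\begin{align}\label{ineq-6.2}
(1-\theta_K)|X\setminus J|\leq s+1.
\end{align}
\end{lem}

\begin{proof}
We have $|\hf(x)\cap\ha_J(x)|\geq D-|\ho|$, which is \eqref{ineq-6.1}. Both terms on its left side are non-negative, so the second assertion follows from Corollary \ref{cor-link}. Every member of $\hl_1(J)$ has $s+1$ elements outside $J$, and summing over $x$ gives \eqref{ineq-6.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-1}]
Suppose that $d_n(\hf)\geq D$ and let $X=[n]$. Fix a constant $K\geq K_0$ with $\theta_K\leq1/4$. Since $n-t-2r^*\geq u\geq\eps n$, Lemma \ref{lem-center} gives $|X\setminus J_0|\geq\eps n/2$. By Proposition \ref{prop-structure} there is $J$ with $|\hf\setminus\ha_J|\leq K^{-3K}D$. Inequality \eqref{ineq-6.2} would give $\frac34(u+2s)\leq s+1$, which is false. Hence $\hf\subset\ha_J$. Now \eqref{ineq-6.1} shows that $\hf(x)=\ha_J(x)$ and $|\ha_J(x)|=D$ for all $x\notin J$. This proves \eqref{ineq-main} and the necessity of the condition for equality.

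Conversely, under that condition every vertex of $L$ has degree $D$. At least $D|L|/s\geq2D$ members of $\ha_J$ meet $L$, and each contains more than half of $J$. By symmetry every vertex of $J$ lies in more than $D$ of them.
\end{proof}

The next statement contains Theorem \ref{thm-main-2} and most of Theorem \ref{thm-main-3}.

\begin{prop}\label{prop-many}
There are constants $C_3$ and $\ell_0$ with the following property. Suppose that $u\geq\eps n$, $\ell\geq\ell_0$, and either {\rm(a)} $\ell\geq C_3\log n$ or {\rm(b)} $n\geq10kt$. Then $d_{k+r^*+2}(\hf)\leq D$ for every $t$-intersecting $\hf\subset\binom{[n]}{k}$.
\end{prop}

\begin{proof}
We choose a small constant $\gamma$, then a large constant $K$, then $C_3$, and finally $\ell_0$. Note that $n>2\ell_0$ is large. Let $X$ be the set of vertices of degree greater than $D$, and suppose that $|X|\geq k+r^*+2$.

If (a) holds, Lemma \ref{lem-center} gives $|X\setminus J_0|\geq\eps\ell/2$. If only (b) holds, its last assertion gives $|X\setminus J_0|\geq\ell-O(1)$. So Proposition \ref{prop-structure} provides $J$ and $x\in X\setminus J$ such that $\ho=\hf\setminus\ha_J$ has at most $K^{-3K}D$ members. We have $\ho\neq\emptyset$, since $|\hf(x)|>D$.

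By \eqref{ineq-6.1} we can apply Lemma \ref{lem-balanced} to $\ha_J(x)$. The role of $\lambda$ is played by $\lambda_1=(n-1-\ell)/\ell<1/p$, and we get
\begin{align}\label{ineq-6.3}
\lambda_1r\leq(1+\gamma)(t+r-1),\qquad t+r\leq2\lambda_1(r+1),\qquad u+s\leq2\lambda_1s.
\end{align}
As $r^*=\lfloor(t-1)/(\lambda_1-1)\rfloor$, the first inequality implies $r\leq(1+O(\gamma))(r^*+1)\leq r^*+\eps\ell/4$. Therefore
\begin{align}\label{ineq-6.4}
w:=|X\setminus J|\geq s+2-(r-r^*)\geq\eps\ell/2.
\end{align}
The other two inequalities, together with $|\hl_0(J)|\,s/|L|\leq D$, imply $|\hl_1(J)|=O(p^{-3})D$.

We show next that $\ho$ is exponentially small. We may assume that $\theta_K\leq1/20$. By Lemma \ref{lem-count} and Markov's inequality, at least half of the members of $\ho$ lie in $\hl_1(J)$ and contain at least $0.9w$ elements of $X\setminus J$. Put $\pi=(s+1)/|L|$, so that $\pi\leq1/2$ and $\pi=O(p)$. The proportion of sets in $\hl_1(J)$ with that many elements in $X\setminus J$ is at most
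\[
\binom{w}{\lceil0.9w\rceil}\pi^{0.9w}\leq2^{w/2}\pi^{0.9w}\leq\pi^{0.4w}.
\]
Consequently
\begin{align}\label{ineq-6.5}
|\ho|=O\bigl(\pi^{\eps\ell/5-3}\bigr)D\leq2^{-\eps\ell/6}D.
\end{align}
This allows us to use Lemma \ref{lem-count} again, with $K'=\lfloor\sqrt\ell\rfloor$ in place of $K$. Since $\theta_{K'}<1/(\ell+2)$, \eqref{ineq-6.2} gives $w\leq s+1$. By \eqref{ineq-6.4}, $r>r^*$.

If (b) holds, then $\lambda_1>2t$ and the first inequality of \eqref{ineq-6.3} forces $r=0$, a contradiction. If (a) holds, apply \eqref{eq-rho} to the parameters of the link. As $r>r^*$, the ratio there exceeds $1$. Its denominator is at most $n^2$, so
\[
D-|\ha_J(x)|\geq\frac{\eps}{4n^2}|\ha_J(x)|\geq\frac{\eps D}{8n^2}.
\]
For large $C_3$ this contradicts \eqref{ineq-6.1} and \eqref{ineq-6.5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-2}]
If $C$ is large, then $\ell\geq C\log2\geq\ell_0$. Either (b) holds, or $\log n\leq6\log k$ and then (a) holds. Apply Proposition \ref{prop-many}.
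\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-3}]
For $c\geq10$ we have $u\geq n/2$, $r^*=0$ and $D=\binom{n-t-1}{\ell-1}$. By Proposition \ref{prop-many} with $\eps=1/2$ we may assume that $\ell<\ell_0$. Then $k\leq\ell_0t$, and for large $c$,
\begin{align}\label{ineq-6.6}
k^2\ell(\ell+1)<n-t-1.
\end{align}
In this range a version of the branching argument of \cite{FW} applies.

We may assume that no set can be added to $\hf$. Call a set of size at most $k$ a {\it transversal} if it meets every member of $\hf$ in at least $t$ elements. Every $k$-set containing a transversal belongs to $\hf$. As $n>2k-t$, any two transversals share at least $t$ elements. If $|S\cap F_0|<t$ for some $F_0\in\hf$, fix $\ell+1$ elements of $F_0\setminus S$. Every member of $\hf$ contains one of them. We refer to this as {\it branching} at $S$.

Let $T$ be a smallest transversal, $|T|=t+j$. Suppose that the set $X$ of vertices of degree greater than $D$ has at least $k+2$ elements, and take any $y\in X\setminus T$. Clearly $j\geq1$. Every member through $y$ contains $T'\cup\{y\}$ for some $T'\in\binom Tt$. If $j\geq2$, we can branch $j-1$ times from each of these sets. By \eqref{ineq-6.6},
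\[
|\hf(y)|\leq\binom{t+j}{j}(\ell+1)^{j-1}\binom{n-t-j}{\ell-j}\leq\left(\frac{k^2\ell(\ell+1)}{n-t-1}\right)^{j-1}D<D,
\]
a contradiction. So $j=1$. If no set $T'\cup\{y\}$ were a transversal, branching once would give $|\hf(y)|\leq(t+1)(\ell+1)\binom{n-t-2}{\ell-2}<D$. Thus each $y\in X\setminus T$ lies in a transversal $T_y\cup\{y\}$ with $T_y\in\binom Tt$. These transversals are $t$-intersecting, so all $T_y$ equal one set $T_0$. Since $T_0$ is not a transversal, some $F\in\hf$ does not contain it. Then $F$ contains $t-1$ elements of $T_0$, the element of $T\setminus T_0$ and all of $X\setminus T$. This gives $|F|\geq t+\ell+1>k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-threshold}]
By \eqref{eq-rho}, $D=\binom{n-t-1}{\ell-1}$ if $n\geq(t+1)\ell+1$, and $D$ is larger otherwise. In the former range $u\geq(t-1)(\ell-1)\geq(2k-t)/6$, so Theorems \ref{thm-main-1} and \ref{thm-main-2} apply with $\eps=1/6$. This proves (i). For (ii), note that $r^*=0$ when $n\geq(t+1)\ell+2$. For smaller $n$ we have $r^*\geq1$, and Example \ref{ex-1} violates the bound.
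\end{proof}

\section{Concluding remarks}

Theorem \ref{thm-main-1} leaves open small values of $n$ and the boundary range $n=(1+o(1))(2k-t)$. We have not tried to compute the constants.

Some restriction near the boundary is unavoidable. For $n=2k-t+1$ the complements of the members of $\hf$ form a $1$-intersecting family $\hg$, and $d_n(\hf)$ is its {\it diversity} $|\hg|-d_1(\hg)$. Writing $q=n-k$, inequality \eqref{ineq-main} would bound the diversity by $\binom{n-3}{q-2}$ for all $n>3q$. Huang \cite{H19} showed that this is false. For $t=1$, on the other hand, Theorem \ref{thm-hz} says that one more vertex is enough.

\begin{prob}
Does \eqref{ineq-main} hold for all $k>t\geq1$ and $n\geq2k-t+2$?
\end{prob}

\end{document}
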